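\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\m{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Anharmonic oscillators: a uniform bound for level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hfill\parbox{3.5in}{Divergent series are the invention of the devil, and it is
shameful to base on them any demonstration whatsoever.
\vspace{.1in}

\hfill{\it N. H. Abel}, quoted in \cite{Hardy}}

\begin{abstract}
A Schr\"odinger operator whose potential is a monic complex polynomial of degree
$d\geq3$ has at most $N(d)$ eigenvalues, counted with algebraic multiplicity, in
any disk of radius one. So the order of a level crossing is bounded in terms of
the degree alone. We also show that every system of algebraic equations for the
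canonical solutions and their derivatives with respect to the coefficients is
equivalent to a finite subsystem.
\end{abstract}

\section{Introduction}

Let $P$ be a monic polynomial of degree $d\geq3$ with complex coefficients.
Choose two distinct non-adjacent Stokes sectors among
$$S_j=\{z:|\arg z-2\pi j/n|<\pi/n\},\quad n=d+2,$$
and consider the problem
\begin{equation}\label{bvp}
-y''+P(z)y=\lambda y,\quad y\to0\ \mbox{ at infinity in }S_j\mbox{ and in }S_k.
\end{equation}
Examples are the self-adjoint anharmonic oscillators, their continuations to
complex coupling constants, and the PT-symmetric quartic of Bender and Boettcher
\cite{BB}.

The eigenvalues are the zeros of an entire function, the {\em spectral
determinant}. A zero of order $m\geq2$ is a {\em level crossing} of order $m$.
There $m$ eigenvalues collide, and the operator has a Jordan cell of size $m$.

Bender and Wu \cite{BW} found, by approximate methods, infinitely many crossings
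of order two for the even quartic. The analytic continuation of eigenvalues was
studied rigorously in \cite{EG1,AG}, without a bound on the order of
ramification. Crossings of order three appear in \cite{DDLT}. Eremenko and
Gabrielov \cite{EG2} proved that the spectral locus of the quasi-exactly solvable
quartic has infinitely many singular points, and left open how complicated such
points can be.

Counting parameters suggests that the order is at most $d-1$. But the equations
are transcendental and the parameter space is not compact, so this count gives no
bound at all. For rational potentials of fixed degree there is none: in
$L^2(\R)$, the operator $-d^2/dx^2+l(l+1)(x-i)^{-2}$ has a Jordan cell of size
$\lceil l/2\rceil$, spanned by $(x-i)^{-l},(x-i)^{2-l},\ldots$, see \cite{AS}.
The multiplicity estimates for Noetherian functions \cite{GK} do not apply. They
require algebraic differential equations, while already for $d=2$ the determinant
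involves $\Gamma$. We are not aware of a published bound which is independent of
the coefficients.

We prove that, for all $P$ of degree $d$, a disk of radius one contains at most
$N(d)$ eigenvalues, counting multiplicity (Theorem~\ref{t1}). This bounds the
sizes of Jordan cells and the ramification indices of all Bender--Wu
singularities. The same method gives a Noetherian property of the solutions as
functions of the coefficients (Theorem~\ref{t2}). It follows that isolated
singularities of spectral loci have finitely many topological types, and that
finitely many sum rules determine the spectrum (section~\ref{cross}).

The constant $N(d)$ is not effective. We show that $N(d)\geq d/2$ for even $d$
(Theorem~\ref{t3}), but we do not determine the largest order of a crossing.

The proof is by induction on $d$. A potential with large coefficients is
semiclassical, and near each cluster of turning points it reduces to a polynomial
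of smaller degree (sections \ref{reg}--\ref{ind}). Leading terms of asymptotics
are not enough here, because they may cancel to any order. So all formulas are
exact, and are built from Borel sums in several small parameters. In sections
\ref{adm} and \ref{tame} we prove a finiteness theorem for such expressions. It
combines Bautin's method, as presented in \cite{FY}, with Weierstrass division in
the manner of \cite{DD,CL}. The use of multisummability to obtain finiteness
follows van den Dries and Speissegger \cite{DS}. Their theorem requires
summability in the real direction, which may be a Stokes direction in our
problem. The facts on summability that we need are in Appendix A.

\section{Boundary value problem}

Let $d\geq1$ and $n=d+2$. A shift of $z$ does not change the eigenvalues, so it
is enough to consider
\begin{equation}\label{ode}
y''=Py,\quad P=z^d+a_2z^{d-2}+\ldots+a_d.
\end{equation}
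We put $p=(z,a_2,\ldots,a_d)\in\C^d$ and
$$t\cdot p=(tp_1,t^2p_2,\ldots,t^dp_d).$$
Expand $\sqrt P=\sum b_i(a)z^{d/2-i}$ at infinity, and set
$$H(p)=\sum_{0\leq i<n/2}\frac{b_i(a)}{n/2-i}\,z^{n/2-i}+b_{n/2}(a)\log z,$$
where the last term is absent for odd $n$. By \cite[Theorem 6.1]{Sibuya},
equation (\ref{ode}) has a solution $Y_0(p)$, entire in $\C^d$, such that
\begin{equation}\label{sib}
Y_0\sim z^{-d/4}e^{-H},\quad z\to\infty\ \mbox{ in closed subsectors of }S_0.
\end{equation}
The {\em canonical solution} $Y_j(p)=Y_0(e^{-2\pi ij/n}\cdot p)$ tends to zero in
$S_j$. Every solution not proportional to $Y_j$ tends to infinity there. We
denote the Wronskian of $Y_j$ and $Y_k$ by $W_{jk}(a)$.

For $d\geq3$, the spectral determinant of (\ref{bvp}) is
$W_{jk}(a_2,\ldots,a_d-\lambda)$. As a function of $\lambda$ it is not
identically zero, and its order is less than one \cite{Sibuya,Shin}. The
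multiplicity of an eigenvalue is its order $m$ as a zero of this function. It
equals the algebraic multiplicity: the first $m$ Taylor coefficients of $Y_j$ in
$\lambda$ form a maximal Jordan chain.

\begin{theorem}\label{t1}
For every $d\geq3$ there is a number $N(d)$ with the following property. For every
monic complex polynomial $P$ of degree $d$, and every pair of distinct
non-adjacent Stokes sectors, each disk of radius $1$ contains at most $N(d)$
eigenvalues of $(\ref{bvp})$, counting multiplicity.
\end{theorem}

Now fix degrees $d_1,\ldots,d_r\geq1$ and an integer $l\geq0$. Let $\mathcal{R}$
be the algebra of entire functions on
$\C^l\times\C^{d_1}\times\ldots\times\C^{d_r}$ generated by the coordinates, the
canonical solutions on each factor $\C^{d_i}$, and all their partial derivatives.
It contains the Wronskians $W_{jk}$ with all their derivatives.

\begin{theorem}\label{t2}
Every subset of $\mathcal{R}$ has a finite subset with the same common zeros.
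\end{theorem}

Both theorems are proved in section \ref{proofs}.

\section{Admissible sequences}\label{adm}

We argue with sequences of potentials, indexed by $\nu$. To avoid repeated
extraction of subsequences we fix a non-principal ultrafilter. Limits are taken
along it, and a statement about sequences is meant for {\em most} $\nu$, that is,
for a set of indices in the ultrafilter. The index is often omitted.

Positive sequences form a vector space over $\mathbf{Q}$ under multiplication.
Those bounded away from $0$ and $\infty$ form a subspace. We fix a complement $M$
of this subspace and call its elements {\em monomials}. Every positive sequence
is comparable to exactly one monomial. A monomial other than $1$ tends to $0$ or
to $\infty$.

Let $\theta\in(-\pi/2,\pi/2)$. A function $G(\hbar)$ with values in a Banach space
is {\em $\theta$-summable} if, for some $\delta>0$, it is holomorphic in the sector
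$$|\arg\hbar-\theta|<\pi/2+\delta,\quad 0<|\hbar|<\delta,$$
and has a {\em Gevrey expansion} there:
\begin{equation}\label{gev}
\Big\|G(\hbar)-\sum_{i<k}g_i\hbar^i\Big\|\leq C^{k+1}k!\,|\hbar|^k,\quad k\geq0.
\end{equation}
We write $G(0)=g_0$. A function that depends holomorphically on further variables
is regarded as a function with values in a space $H^\infty$.

Consider functions of small $x_i\geq0$ of the form
\begin{equation}\label{f}
f(x_1,\ldots,x_r)=\Phi(G_1(x_1),\ldots,G_r(x_r)),
\end{equation}
where the $G_i$ are $\theta$-summable, and $\Phi$ is a map into a Banach space $E$,
holomorphic near $(G_1(0),\ldots,G_r(0))$. A sequence $F$ in $E$ is
{\em admissible} if $F=f(\hbar_1,\ldots,\hbar_r)$ with such an $f$ and with
monomials $\hbar_i\to0$.

An admissible sequence converges in norm. Tuples of admissible sequences are
admissible, and so are their images under maps holomorphic near the limit. A
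sequence admissible for $\theta$ is admissible for all nearby directions.

\begin{lemma}\label{l1}
A non-zero admissible sequence is the product of a monomial and an admissible
sequence with non-zero limit.
\end{lemma}

{\em Proof.} Let $\sum c_\alpha x^\alpha$ be the formal Taylor series of $f$. For
$\m\in M$ put
$$c(\m)=\sum_{\hbar^\alpha=\m}c_\alpha .$$
The relations $\hbar^\beta=1$ form a lattice in $\mathbf{Z}^r$, so for most $\nu$
they hold simultaneously. The orthogonal complement of this lattice is a rational
subspace containing the positive vector $(-\log\hbar_{i,\nu})$. So it contains a
vector $k$ with positive integer coordinates. Then $\hbar^\alpha$ determines
$\sum k_i\alpha_i$, and the sums $c(\m)$ are finite.

We claim that if all $c(\m)$ vanish, then $F=0$. Indeed, for fixed $\nu$ the
function
$$\tau\mapsto f(\hbar_{1,\nu}\tau^{k_1},\ldots,\hbar_{r,\nu}\tau^{k_r})$$
then has zero asymptotic series. By Theorem A of the Appendix it vanishes for
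small $\tau>0$. It is analytic on $(0,1]$, so it vanishes at $\tau=1$.

Thus some $c(\m)\neq0$. Every subset of $\mathbf{N}^r$ has finitely many minimal
elements, so there is a largest such $\m$. Let $A=\{\alpha:\hbar^\alpha\leq\m\}$,
and choose $N$ so that the minimal elements of $A$ lie in $\{0,\ldots,N\}^r$.

The class (\ref{f}) is preserved by $f\mapsto f|_{x_i=0}$. It is also preserved by
$f\mapsto(f-f|_{x_i=0})/x_i$, as one sees by writing the increment of $\Phi$ as an
integral and replacing $G_i$ by the pair $(G_i,(G_i-G_i(0))/x_i)$. Therefore
$$f=\sum_{\alpha\in\{0,\ldots,N\}^r}x^\alpha f_\alpha,$$
where $f_\alpha$ is of the form (\ref{f}) and depends only on those $x_i$ for which
$\alpha_i=N$.

By the choice of $N$, the part of this sum with $\alpha\notin A$ has Taylor series
$\sum_{\alpha\notin A}c_\alpha x^\alpha$. By the claim, this part vanishes at
$x=\hbar$. So
$$F=\m\sum_{\alpha\in A\cap\{0,\ldots,N\}^r}(\hbar^\alpha/\m)f_\alpha(\hbar).$$
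Each monomial $\hbar^\alpha/\m$ equals $1$ or tends to $0$. So the last sum is
admissible, and its limit is $c(\m)\neq0$. \hfill$\Box$
\vspace{.1in}

Let $\mathcal{O}_l(E)$ be the set of admissible sequences in $H^\infty(\Delta,E)$,
where $\Delta$ is a polydisk around $0$ in $\C^l$, with coordinates $w$. We allow
$\Delta$ to shrink, independently of $\nu$.

\begin{lemma}\label{l2}
Let $\Lambda$ be a set of continuous linear functionals which separates the points
of $E$. For every $F\in\mathcal{O}_l(E)$ there are $\ell_1,\ldots,\ell_k\in\Lambda$
and a constant $C$ such that
$$\|F_\nu(w)\|\leq C\max_j|\ell_j(F_\nu(w))|$$
for most $\nu$ and all $w$ in a fixed neighborhood of $0$.
\end{lemma}

{\em Proof.} Call an operator {\em finite} if it is given by a finite sum
$$\Pi F=\sum\ell_j(F)U_j,\quad\ell_j\in\Lambda,\ U_j\in\mathcal{O}_l(E).$$
Finite operators are linear over $\mathcal{O}_l(\C)$. Their sums and products are
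finite. We prove, by induction on $l$, that every finite subset of
$\mathcal{O}_l(E)$ is fixed pointwise by a finite operator. This implies the lemma,
since the $U_j$ are bounded.

If $\Pi'$ fixes $(1-\Pi)F$, then the finite operator
\begin{equation}\label{pi}
1-(1-\Pi')(1-\Pi)
\end{equation}
fixes $F$, and also everything fixed by $\Pi$. So for each $l$ it is enough to treat
one element $F\neq0$. By Lemma \ref{l1} we may assume that $\lim F\neq0$. Choose
$\ell\in\Lambda$ such that $f=\ell(F)$ has a non-zero limit $f^0$. If $l=0$, we take
$\Pi G=\ell(G)F/f$.

If $l>0$, then after a linear change of coordinates $f^0(0,\ldots,0,w_l)$ has finite
order $k\geq0$ at $0$. Weierstrass division in a smaller polydisk gives
$$F=fU+\sum_{i<k}w_l^iR_i(w_1,\ldots,w_{l-1}).$$
The Cauchy integrals for the Weierstrass polynomial, the quotient and the remainder
depend holomorphically on $(F,f)$ when $f$ is near $f^0$. So $U\in\mathcal{O}_l(E)$
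and $R_i\in\mathcal{O}_{l-1}(E)$. Put $\Pi G=\ell(G)U$. By induction, some finite
$\Pi'$ fixes all $R_i$. Then it fixes $(1-\Pi)F=\sum w_l^iR_i$, and (\ref{pi}) fixes
$F$. \hfill$\Box$

\section{Tame functions}\label{tame}

Let $g_\nu(u)$ be functions holomorphic in a common neighborhood of the origin of
some $\C^s$. We call this sequence {\em regular} if
$$g_\nu(u)=F_\nu(w_\nu,u),\quad F\in\mathcal{O}_{l+s}(\C),\quad w_\nu\to0 .$$
Here $w_\nu$ is an arbitrary sequence tending to zero in some $\C^l$. A {\em tame}
sequence is one of the form $c_\nu g_\nu$, with $g$ regular and arbitrary constants
$c_\nu$. It is a {\em unit} if $c_\nu\neq0$ and $\lim g_\nu(0)\neq0$. These notions
depend on $\theta$, and each of them holds for an open set of $\theta$.

We will use three rules.
\vspace{.1in}

\noindent
a) Regular sequences form a ring, closed under differentiation, which contains all
bounded sequences of constants. Tame sequences also form a ring closed under
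differentiation. Units are invertible in it, and $e^g$ is a unit for regular $g$.
\vspace{.05in}

\noindent
b) Substitution of a regular map $g$ with $g(0)=0$ preserves regular sequences, tame
sequences and units.
\vspace{.05in}

\noindent
c) If $g$ is regular and $0<\epsilon\to0$, then $(g(\epsilon u)-g(0))/\epsilon$ is
regular.
\vspace{.1in}

To verify them, note that new coordinates can always be added to $w$. A bounded
sequence of constants is its limit plus a new coordinate. For sums we write
$cg+c'g'=c(g+(c'/c)g')$ with $|c'|\leq|c|$. In c) we add $\epsilon$ to $w$. What
remains in each case is a holomorphic operation on spaces $H^\infty$ of suitably
small polydisks.

\begin{lemma}\label{l3}
If $g$ is a non-zero tame sequence of functions of one variable, then the number of
zeros of $g_\nu$ in some fixed neighborhood of $0$ is bounded.
\end{lemma}

{\em Proof.} Regard $F(w,u)$ as a function of $w$ with values in $H^\infty$ of a disk.
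Lemma \ref{l2}, with the Taylor coefficients as functionals, gives
$$\|g_\nu\|\leq C\max_{j\leq k}|g_\nu^{(j)}(0)|.$$
So the locally uniform limit of $g_\nu/\|g_\nu\|$ is not zero, and Hurwitz's theorem
applies. \hfill$\Box$

\section{Asymptotics at a regular point}\label{reg}

The substitution $p=t\cdot v$, where $v=(x,q)$ and $t>0$, transforms (\ref{ode}) to
\begin{equation}\label{semi}
\hbar^2y''=Qy,\quad Q=x^d+q_2x^{d-2}+\ldots+q_d,\quad\hbar=t^{-n/2}.
\end{equation}
Fix $q^0$, and let $Q_0$ be the corresponding polynomial. A {\em trajectory} of
direction $\theta$ is a curve on which $\arg(Q_0dx^2)=2\theta$. A {\em ray} is a piece
of a trajectory which goes from a point to infinity and contains no zeros of $Q_0$,
except possibly its initial point. Along a ray, $\arg x\to2(\theta+\pi j)/n$ for some
$j$. As $|\theta|<\pi/2$, the ray ends in $S_j$. On a ray we choose the square root
so that $\arg(\sqrt{Q_0}\,dx)=\theta$.

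The next lemma is known \cite{DLS,Nemes,Nikolaev}. We include a proof to make the
dependence on $q$ explicit.

\begin{lemma}\label{l4}
Suppose that $Q_0(x_0)\neq0$, and that a ray of direction $\theta$ starts at $x_0$.
Then $(\ref{semi})$ has a solution
\begin{equation}\label{wkb}
y=Q^{-1/4}e^{-\xi/\hbar}A(x,q,\hbar),\quad\xi=\int_{x_0}^x\sqrt Q\,dx,
\end{equation}
where $A\to1$ at the end of the ray, $A$ is $\theta$-summable for $(x,q)$ near
$(x_0,q^0)$, and $A(x,q,0)=1$.
\end{lemma}

{\em Proof.} For small $\eta>0$ and $q$ near $q^0$, the inverse of $\xi$ continues to
the sector $\Omega=\{|\arg(\xi e^{-i\theta}+\eta)|<\eta\}$. The equation for $A$ is
$$A_{\xi\xi}-\frac2\hbar A_\xi=\psi A,\quad
\psi=\frac{Q''}{4Q^2}-\frac{5Q'^2}{16Q^3},$$
and $|\psi|\leq C(1+|\xi|)^{-2}$ in $\Omega$, uniformly in $q$. For small $\hbar$ with
$|\arg\hbar-\theta|<\pi/2+\eta$ we solve
$$A(\xi)=1+\frac\hbar2\int_\xi^\infty
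\left(1-e^{2(\xi-\zeta)/\hbar}\right)\psi(\zeta)A(\zeta)d\zeta,$$
integrating along a half-line in $\Omega$ on which $\Re((\zeta-\xi)/\hbar)\geq0$. The
integral operator has norm $O(\hbar)$ in $H^\infty(\Omega)$. So $A$ is bounded, and
holomorphic in all variables.

The integral equation can be written as
$$A=1+\hbar KA,\quad KA=\frac12A_\xi+\frac12\int_\xi^\infty\psi A .$$
Hence $A=\sum_{i<k}\hbar^iK^i1+\hbar^kK^kA$. Cauchy's estimates on $k$ equally spaced
translates of $\Omega$ give $|K^kA|\leq(Ck)^k$ in $\Omega+\eta e^{i\theta}/2$. This is
(\ref{gev}). \hfill$\Box$
\vspace{.1in}

Now we choose the scale on which the solutions will be tame. Put
$$D=\max\{d,\,3n/5\}.$$
Then $D\geq d$ and $D>n/2$, the ratio $D/n$ is non-decreasing in $d$, and $D=d$ for
$d\geq3$.

Let $t\to\infty$ be a monomial, let $\epsilon=t^{-D}$, and let $v_\nu\to(x_0,q^0)$. If
$G(v,\hbar)$ is $\theta$-summable for $v$ near $(x_0,q^0)$, then rule c) gives
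\begin{equation}\label{incr}
G(v_\nu+\epsilon u,\hbar)=G(v_\nu,\hbar)+\epsilon g(u),\quad g\mbox{ regular},\quad g(0)=0.
\end{equation}

\begin{lemma}\label{l5}
If the ray in Lemma $\ref{l4}$ ends in $S_j$, then $Y_j(t\cdot(v_\nu+\epsilon u))$ is a
unit. If the other half of the trajectory through $x_0$ is a ray ending in $S_k$, then
$W_{jk}$, taken at the same points, is a unit.
\end{lemma}

{\em Proof.} We have $H(t\cdot v)=\hbar^{-1}(H(v)+b_{n/2}(q)\log t)$. Comparing
(\ref{sib}) and (\ref{wkb}) at infinity, we find
$$Y_j(t\cdot v)=c\,t^{-d/4}Q^{-1/4}A\,
\exp\left\{\hbar^{-1}\big(\Xi_1(v)+\Xi_2(v)\log t\big)\right\},$$
where $c\neq0$, and $\Xi_1,\Xi_2$ are holomorphic and independent of $t$. Apply
(\ref{incr}) to $\Xi_1$ and $\Xi_2$. Since $\epsilon\hbar^{-1}\log t\to0$, the
exponential is a unit, and the first statement follows. For the second, write
$$W_{jk}=(t\hbar)^{-1}Y_jY_k\cdot\hbar\,\partial_x\log(Y_k/Y_j).$$
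The last factor is summable, and equals $2\sqrt Q$ at $\hbar=0$. \hfill$\Box$

\section{Turning points}\label{turn}

We recall the structure of trajectories \cite{Strebel}. Two given points are joined
by at most one segment of a trajectory, of whatever direction. So there are finitely
many {\em exceptional} directions, for which a trajectory joins two zeros of $Q_0$.
For any other direction, a zero of order $m$ emits $m+2$ rays. The rays from all zeros
cut the plane into domains which $\int\sqrt{Q_0}$ maps onto strips and half-planes.
Two consecutive rays from a zero form a side of such a domain, and the trajectories in
this domain end in the same two sectors as these rays. Any two zeros are connected by
a chain of strips, and every Stokes sector is the end of a ray from some zero.

Let $x_0$ be a zero of order $m$, put $s=m+2$, and let $\theta$ be non-exceptional.
Choose a local coordinate $X$ with $Q_0dx^2=X^mdX^2$. Let $\gamma_k$, $k$ mod $s$, be
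the ray that starts along $\arg X=2(\theta+\pi k)/s$, and let it end in $S_{j(k)}$. A
tilde will mark the objects related to equation (\ref{ode}) of degree $m$. In
particular $\tilde t=\hbar^{-2/s}$.

\begin{proposition}\label{p1}
There are $\theta$-summable functions $\varphi(x,q,\hbar)$ and
$\tilde q(q,\hbar)\in\C^{m-1}$, defined for $(x,q)$ near $(x_0,q^0)$, such that
$\varphi(x,q^0,0)=X(x)$, $\tilde q(q^0,0)=0$, and for $\hbar>0$
\begin{equation}\label{red}
Y_{j(k)}(t\cdot(x,q))=C_k(q,\hbar)\,\varphi_x^{-1/2}\,
\tilde Y_k(\tilde t\cdot(\varphi,\tilde q)),
\end{equation}
with factors $C_k$ independent of $x$.
\end{proposition}

Reductions of this type go back to Sibuya \cite{Sibuya2}. Their summability at simple
and double turning points is studied in \cite{KK,Sasaki}. We obtain the version we
need by attaching logarithmic ends, in the sense of Nevanlinna \cite{Nev}, to a
neighborhood of $x_0$.
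\vspace{.1in}

{\em Proof.} Put $\xi_k=(-1)^k(2/s)X^{s/2}$, with $\arg\xi_k=(s/2)\arg X-\pi k$. Choose
$\delta>0$ so that $[\theta-5\delta,\theta+5\delta]$ lies in $(-\pi/2,\pi/2)$ and
contains no exceptional direction. Let $(\vartheta,\eta)$ be one of the three pairs
\begin{equation}\label{pairs}
(\theta,2\delta),\quad(\theta+\delta,\delta/4),\quad(\theta-\delta,\delta/4).
\end{equation}
In the $X$-plane consider the sectors
$$\Sigma_k=\{-\eta<\arg\xi_k-\vartheta<\pi+\eta\},\quad
V_k=\Sigma_{k-1}\cap\Sigma_k=\{|\arg\xi_k-\vartheta|<\eta\}.$$
On $\Sigma_k$ we have $\xi_{k+1}=-\xi_k$. In Steps 1--4 we assume that
\begin{equation}\label{sector}
|\arg\hbar-\vartheta|\leq\pi/2-2\eta.
\end{equation}
A holomorphic function of $(q,\hbar)$ will be called {\em small} if it has a Gevrey
expansion in (\ref{sector}), uniformly for $q$ near $q^0$, and vanishes at $(q^0,0)$.
We restrict $|q-q^0|$ and $|\hbar|$ whenever necessary.
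\vspace{.1in}

{\em Step 1. Coordinates on an annulus.} Fix a small $r>0$. Consider a point with
$$0<|X|\leq4r,\quad|\arg\xi_k-\vartheta|\leq\pi+\eta .$$
Draw from it the half-line in the coordinate $\xi_k$ of direction $\vartheta\pm2\eta$,
where the sign is that of $\arg\xi_k-\vartheta$. It misses $x_0$ and stays close to the
ray of the same direction from $x_0$. So it is a ray ending in $S_{j(k)}$. By Lemma
\ref{l4}, a single solution $y_k$ has the form (\ref{wkb}) on compact sets of such
points, with $A-1$ small. We choose the constant of integration so that $\xi=\xi_k$ at
a fixed point of $\gamma_k$. For $\hbar>0$, this solution is proportional to $Y_{j(k)}$.

Consequently, on $\Sigma_k\cap\{r\leq|X|\leq4r\}$,
$$y_{k+1}/y_k=e^{2\zeta_k/\hbar},\quad\mbox{where }\zeta_k-\xi_k\mbox{ is small}.$$
Consecutive solutions are independent, so $y_{k+1}$ is a multiple of
$y_{k-1}+\sigma_ky_k$, where $\sigma_k=W(y_{k+1},y_{k-1})/W(y_k,y_{k+1})$. Computing
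these Wronskians by (\ref{wkb}) at a point of $V_k$ with $|\xi_k|=\rho$, we get
$$\sigma_k=O(e^{5\rho/|\hbar|}).$$
Here $\rho>0$ can be fixed as small as we wish. On $V_k$ we have
$\Re(\xi_k/\hbar)\geq|\xi_k/\hbar|\sin\eta$. So, for a suitable $\rho$ and some $c>0$,
\begin{equation}\label{exps}
|\sigma_ke^{2\zeta/\hbar}|\leq\exp(-c|X|^{s/2}/|\hbar|)
\end{equation}
whenever $X\in V_k$, $|X|\geq r$ and $|\zeta+\xi_k(X)|\leq c$.

The linear relation between the three solutions becomes $\zeta_k=T_k(\zeta_{k-1})$ on
$V_k$, where
$$T_k(\zeta)=-\zeta+\beta_k+\frac\hbar2\log\left(1+\sigma_ke^{2\zeta/\hbar}\right),$$
and $\beta_k$ does not depend on $X$. Evaluating this relation at one point, we see
that $\beta_k$ is small.
\vspace{.1in}

{\em Step 2. Extension to the plane.} Let $\chi_1(|X|)$ be a smooth function equal to
$1$ for $|X|\leq2r$ and to $0$ for $|X|\geq3r$. On $\Sigma_k\cap\{|X|>r\}$ put
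$$Z_k^0=\chi_1\zeta_k+(1-\chi_1)\xi_k .$$
Let $\chi_2$ be a smooth function of $\arg X$ on each $V_k$, which increases from $0$ to
$1$ and is constant near the two sides. On $V_k$ define
$$Z_k=\chi_2Z_k^0+(1-\chi_2)T_k(Z_{k-1}^0),\quad Z_{k-1}=T_k^{-1}(Z_k),$$
and on the rest of $\Sigma_k$ put $Z_k=Z_k^0$. These functions are smooth, and
\begin{equation}\label{glue}
Z_k=\zeta_k\ \mbox{ for }|X|\leq2r,\qquad Z_k=T_k(Z_{k-1})\ \mbox{ on }V_k.
\end{equation}
By (\ref{exps}), both $T_k$ and $T_k^{-1}$ differ from $\zeta\mapsto\beta_k-\zeta$ by
exponentially small terms. Hence $Z_k-\xi_k$ and $|X|\nabla(Z_k-\xi_k)$ are small, in the
supremum norm on $\Sigma_k\cap\{|X|>r\}$.
\vspace{.1in}

{\em Step 3. Uniformization.} Put $\mu=\bar\partial Z_k/\partial Z_k$ for $|X|>r$, and
$\mu=0$ for $|X|<2r$. This is consistent by (\ref{glue}). As $s\geq3$, the function $\mu$
is small in the norm $\sup(1+|X|)^{3/2}|\mu|$. Let $\mathcal{C}$ and $\mathcal{B}$ be the
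Cauchy and Beurling transforms. Then
$$\varphi=X+\mathcal{C}(1-\mu\mathcal{B})^{-1}\mu$$
is the unique quasiconformal homeomorphism of the plane with Beltrami coefficient $\mu$
and with $\varphi-X\to0$ at infinity \cite[Ch.~4, 5]{AIM}. Here the Neumann series
converges in $L^{3/2}\cap L^3$, and $\mathcal{C}$ is bounded from this space to the
continuous functions vanishing at infinity. So $\varphi-X$ depends holomorphically on
$\mu$, and is small. For $|X|<2r$, the map $\varphi$ is holomorphic, and we regard it as
a function of $x$.
\vspace{.1in}

{\em Step 4. The new potential.} Consider $y_1/y_0$ on $|X|<2r$, and $e^{2Z_k/\hbar}$ on
$\Sigma_k\cap\{|X|>r\}$. As functions of $\tilde x=\varphi$ they are meromorphic and
locally univalent. By (\ref{glue}), they differ by M\"obius transformations on the
overlaps. So their Schwarzian derivatives define one entire function, which we write as
$-2\hbar^{-2}\tilde Q(\tilde x)$.

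Since $Z_k\circ\varphi^{-1}\sim\xi_k$ in open sectors covering a neighborhood of
infinity,
$$\tilde Q=(dZ_k/d\tilde x)^2-\frac{\hbar^2}2\{Z_k,\tilde x\}\sim\tilde x^m .$$
Thus $\tilde Q$ is a monic polynomial of degree $m$. The chain rule gives
$$\tilde Q(\varphi)\varphi_x^2=Q+\frac{\hbar^2}2\{\varphi,x\},$$
so the lower coefficients of $\tilde Q$ are small.

The same identity shows that $y_k=\varphi_x^{-1/2}\tilde y_k(\varphi)$, where
$\hbar^2\tilde y_k''=\tilde Q\tilde y_k$. By analytic continuation,
$\tilde y_{k+1}/\tilde y_k=e^{2Z_k/\hbar}$ on the image of $\Sigma_k\cap\{|X|>r\}$. For
$\hbar>0$ this ratio tends to infinity in the directions of $V_k$, which lie in
$\tilde S_k$. So $\tilde y_k$ tends to zero in $\tilde S_k$. Adding a small constant to
$\varphi$ removes the term of degree $m-1$ from $\tilde Q$, and we obtain (\ref{red}).
\vspace{.1in}

{\em Step 5. Enlarging the sector.} The restriction of $\varphi$ to $|X|<2r$ does not
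depend on $\chi_2$. Indeed, let $Z_k^*$ and $\varphi^*$ come from another choice. Both
$Z_k$ and $Z_k^*$ are $C^1$-close to $\xi_k$, and they agree near the boundary of their
domain. So, by (\ref{glue}), the equations $Z_k\circ h=Z_k^*$ define a quasiconformal
diffeomorphism $h$ of the plane, equal to the identity for $|X|\leq2r$. It satisfies
$h(X)-X=O(|X|^{1-s/2})\to0$. By the uniqueness in Step 3, $\varphi^*=\varphi\circ h$.

A function $\chi_2$ chosen for the second or third pair in (\ref{pairs}) also serves for
the first, and gives the same $\mu$. So the three constructions agree where they are
defined. Their sectors (\ref{sector}) cover $|\arg\hbar-\theta|\leq\pi/2+\delta/2$.
Therefore $\varphi$ and $\tilde q$ are $\theta$-summable. \hfill$\Box$

\section{Induction on the degree}\label{ind}

\begin{proposition}\label{p2}
Let $p_\nu\in\C^d$ and $t_\nu\geq1$ be any sequences such that
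$v_\nu=t_\nu^{-1}\cdot p_\nu$ is bounded. Then, for an open dense set of $\theta$, all
the sequences
\begin{equation}\label{box}
u\mapsto Y_j\big(t\cdot(v_\nu+t^{-D}u)\big)
\end{equation}
are tame.
\end{proposition}

By rule a), the same is then true of the derivatives of $Y_j$, and of the Wronskians
$W_{jk}$.
\vspace{.1in}

{\em Proof.} Assume the statement for all degrees less than $d$. The increment of the
$i$-th coordinate of $p$ in (\ref{box}) is $t^{i-D}u_i$, and $i\leq D$. So, by rule b),
the statement for one $t$ implies it for every larger or comparable $t$. We may
therefore take for $t$ the monomial comparable to $1+\max_i|p_{\nu,i}|^{1/i}$.

If $t=1$, then $p_\nu$ converges, and (\ref{box}) is regular because $Y_j$ is entire.
Otherwise $t\to\infty$ and
$$v_\nu=(x_\nu,q_\nu)\to(x_0,q^0)\neq0 .$$
Fix a non-exceptional $\theta$. If $Q_0(x_0)\neq0$, we also require that the trajectory
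through $x_0$ meets no zero of $Q_0$. Only finitely many directions are excluded.

We will use Lemma \ref{l5} and Proposition \ref{p1} finitely many times, and the
functions obtained are summable in all directions near $\theta$. We will also use cases
of Proposition \ref{p2} already proved, finitely many times. Each such use excludes a
nowhere dense set of directions. Below, ``tame'' refers to the remaining directions near
$\theta$. As these accumulate at $\theta$, density will follow. All functions are taken
at $q=q_\nu+\epsilon(u_2,\ldots,u_d)$, where $\epsilon=t^{-D}$.
\vspace{.1in}

{\em Case 1: $q^0\neq0$.} The sum of the zeros of $Q_0$ is $0$, so each zero has order
$m<d$. Apply Proposition \ref{p1} to one of them. Let $x_\nu'$ converge to a point in
the domain of $\varphi$. Since $D/n$ is non-decreasing in the degree,
$\epsilon\leq\tilde\epsilon$. So (\ref{incr}) gives
$$(\varphi,\tilde q)\big((x_\nu',q_\nu)+\epsilon u,\hbar\big)
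=\tilde v_\nu+\tilde\epsilon g(u),$$
where $\tilde v_\nu$ converges, $g$ is regular, and $g(0)=0$. By the induction hypothesis
and rule b), the factor $\tilde Y_k$ in (\ref{red}) is tame, and so are the Wronskians
$\tilde W_{kl}$.

Take for $x_\nu'$ a fixed regular point on $\gamma_k$. Then Lemma \ref{l5} applies both
to $Y_{j(k)}$ and to $\tilde Y_k$. Hence $C_k$ is a unit. It follows that the Wronskians
$$W_{j(k)j(l)}=(\tilde t/t)\,C_kC_l\,\tilde W_{kl}$$
are tame.

We now pass from one zero to another along the strips, as is done with WKB
triangulations \cite{GMN}. With each zero associate the module, over the ring of tame
sequences in $u_2,\ldots,u_d$, spanned by its solutions $Y_{j(k)}$. If two consecutive
rays from this zero end in $S_j$ and $S_l$, then $W_{jl}$ is a unit by Lemma \ref{l5}.
The identity
\begin{equation}\label{lin}
W_{jl}Y_i=W_{il}Y_j+W_{ji}Y_l
\end{equation}
shows that $Y_j,Y_l$ is a basis of the module. So the zeros on the two sides of a strip
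have the same module. Hence all these modules coincide, and they contain all $Y_i$.
Therefore all Wronskians are tame.

By (\ref{lin}), it remains to find one pair $j,l$ for which $W_{jl}$ is a unit and the
two sequences (\ref{box}) are tame. If $Q_0(x_0)\neq0$, such a pair is given by Lemma
\ref{l5}. If $Q_0(x_0)=0$, we take the ends of two consecutive rays from $x_0$, and use
(\ref{red}) with $x_\nu'=x_\nu$.
\vspace{.1in}

{\em Case 2: $q^0=0$.} This includes $d=1$. Here $x_0\neq0$, so $Q_0(x_0)\neq0$, and
Lemma \ref{l5} again gives a pair $j,l$ as above. The Wronskians do not depend on $z$, so
to study them we may replace the first coordinate of $p_\nu$ by $0$. The new sequence is
either bounded or, with its own smaller $t$, falls under Case 1. Thus all Wronskians are
tame, and (\ref{lin}) finishes the proof. \hfill$\Box$

\section{Theorems 1 and 2}\label{proofs}

{\em Proof of Theorem \ref{t1}.} Suppose that there is no bound. Covering unit disks by
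smaller ones, we find for every $\nu$ a problem (\ref{bvp}) with at least $\nu$
eigenvalues in a disk of radius $1/\nu$. The pair $j,k$ is the same for most $\nu$. We
bring the potential to the form (\ref{ode}), and absorb the center of the disk into
$a_d$.

As $D=d$, the increment of $a_d$ in (\ref{box}) is exactly $u_d$. So, by Proposition
\ref{p2}, the sequence of spectral determinants
$$\lambda\mapsto W_{jk}(a_{2,\nu},\ldots,a_{d,\nu}-\lambda)$$
is tame for some $\theta$. These functions are not identically zero, and they have at
least $\nu$ zeros in $|\lambda|\leq1/\nu$. This contradicts Lemma \ref{l3}.
\hfill$\Box$
\vspace{.1in}

The same proof works when one or both conditions at infinity are replaced by linear
conditions, independent of $\lambda$, at finite points. The determinant is then a
quadratic expression in the values of $Y_j$ and $Y_j'$. Unless it vanishes identically,
we get a bound which is uniform also in the endpoints and the boundary conditions.
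\vspace{.1in}

{\em Proof of Theorem \ref{t2}.} If the theorem fails, there are
$f_1,f_2,\ldots\in\mathcal{R}$ and points $p_\nu$ with
\begin{equation}\label{chain}
f_1(p_\nu)=\ldots=f_\nu(p_\nu)=0,\quad f_{\nu+1}(p_\nu)\neq0 .
\end{equation}
Apply Proposition \ref{p2} to each factor $\C^{d_i}$, with a common $\theta$. Each of the
finitely many sequences (\ref{box}) is a constant multiple of a component of
$F_\nu(w_\nu,u)$, where $F$ is an admissible tuple.

Let $b_\nu$ be the finite list of these constants, the coordinates of $p_\nu$, and the
scale factors $t^{D-i}$. Then $f_i(p_\nu)$ is a polynomial, independent of $\nu$, in
$b_\nu$ and finitely many derivatives $\partial_u^\beta F_\nu(w_\nu,0)$. Let $N_i$ be its
degree. Choose $\rho_\nu>0$ with $\rho\to0$ and $\rho b\to0$, and add $\rho$ and $\rho b$
to the coordinates $w$. Then
$$\rho_\nu^{N_i}f_i(p_\nu)=\Psi_i(F_\nu)(w_\nu),$$
where $\Psi_i$ is a continuous polynomial map from the Banach space containing $F$ to
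$H^\infty(\Delta)$. Neither the polydisk $\Delta$ nor the set of $\nu$ for which this
holds depends on $i$.

Multiplying $f_i$ by non-zero constants, we may assume that $\|\Psi_i\|\leq1$ on a fixed
ball around $\lim F$. Then $\Psi=(\Psi_1,\Psi_2,\ldots)$ is a holomorphic map into
$H^\infty(\Delta,\ell^\infty)$, and $\Psi(F)$ is admissible. Apply Lemma \ref{l2} with
the coordinate functionals on $\ell^\infty$. We obtain $k$ such that, for most $\nu$, the
vanishing of $f_1,\ldots,f_k$ at $p_\nu$ implies the vanishing of all $f_i$ there. This
contradicts (\ref{chain}). \hfill$\Box$

\section{Level crossing and sum rules}\label{cross}

In the corollaries $d\geq3$. By a {\em family of type $(d,l)$} we mean a monic polynomial
in $z$ of degree $d$ whose coefficients are polynomials of degree at most $l$ in a
parameter $b$. Let $F(b,\lambda)$ be its spectral determinant. The curve $F=0$ is the
{\em spectral locus}.

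The Taylor coefficients of $F$ at a point are polynomials in the derivatives of $W_{jk}$
and in the Taylor coefficients of the family at that point. We treat the latter as
additional coordinates. Then the Taylor coefficients of $F$ belong to an algebra
$\mathcal{R}$ which depends only on $d$ and $l$.

\begin{corollary}
The Milnor numbers of the isolated singular points of the spectral loci of all families
of type $(d,l)$ are bounded. So these points have finitely many topological types.
\end{corollary}

{\em Proof.} Let $\mathfrak{n}$ be the maximal ideal of the local ring. The Milnor number
is at least $r$ if and only if the ideal $(F_b,F_\lambda)+\mathfrak{n}^r$ has codimension
at least $r$. This is a system of polynomial equations on the Taylor coefficients. By
Theorem \ref{t2}, these systems for $r\leq r_0$ imply all the others. So a finite Milnor
number is less than $r_0$. Plane curve singularities with bounded Milnor number have
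finitely many topological types. \hfill$\Box$
\vspace{.1in}

This applies to the loci of the quartic $z^4-2bz^2+2Jz$ studied in \cite{BB,EG2},
uniformly in $J\in\C$. The next statement says that an algebraic equation for an
eigenvalue, such as occurs in quasi-exactly solvable problems, can be tested at a fixed
order of perturbation theory.

\begin{corollary}
There is $N=N(d,l)$ with the following property. Let $\lambda(b)$ be an eigenvalue of a
family of type $(d,l)$, simple at $b=0$, and let $R$ be a polynomial of degree at most
$l$. If $R(b,\lambda(b))=O(b^N)$, then $R(b,\lambda(b))\equiv0$.
\end{corollary}

{\em Proof.} The field $X=F_\lambda\partial_b-F_b\partial_\lambda$ is tangent to the graph
of $\lambda(b)$, and is not zero at $(0,\lambda(0))$. Apply Theorem \ref{t2} to the values
of $X^iR$ at this point, with the Taylor coefficients of $R$ as additional coordinates.
\hfill$\Box$

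\begin{corollary}
For every $d$ there is $N$ with the following property. If two problems $(\ref{bvp})$ of
degree $d$, for which $0$ is not an eigenvalue, have the same sums
$\sum_i\lambda_i^{-r}$ for $r=1,\ldots,N$, then they have the same spectrum.
\end{corollary}

{\em Proof.} The determinants $F_1,F_2$ have order less than one, so each is a multiple
of the corresponding product $\prod(1-\lambda/\lambda_i)$. By Newton's identities, the
assumption means that
$$F_1^{(r)}(0)F_2(0)=F_1(0)F_2^{(r)}(0),\quad r\leq N .$$
By Theorem \ref{t2} with two factors $\C^d$, for a suitable $N$ this implies the same for
all $r$. Then $F_1$ and $F_2$ are proportional. \hfill$\Box$
\vspace{.1in}

Finally we show that the bound in Theorem \ref{t1} must grow with the degree.

\begin{theorem}\label{t3}
For every $m\geq2$ there is a monic polynomial $P$ of degree $2m$ such that
$-d^2/dx^2+P$ in $L^2(\R)$ has an eigenvalue of multiplicity $m$.
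\end{theorem}

{\em Proof.} Let $V$ be a monic polynomial of degree $m$ with distinct real zeros
$x_1,\ldots,x_m$. For $c\in\C^m$, let $U_c$ be the polynomial of degree less than $m$
with $U_c(x_i)=c_i-|V'(x_i)|$. Consider
$$L_c=-\hbar\frac{d^2}{dx^2}+\hbar^{-1}V^2+U_c .$$
For real $c$, the harmonic approximation \cite{Simon} shows that the eigenvalues tend, as
$\hbar\to0$, to the numbers $c_i+2k|V'(x_i)|$, $k\geq0$. The growth of $U_c$ is harmless,
since $U_c=O(1+|V|)$.

Put $\kappa=\min|V'(x_i)|$. In the sense of quadratic forms,
$|U_c-U_0|\leq C|c|(L_0+C)$, uniformly for small $\hbar$. So we can apply analytic
perturbation theory \cite[VII.4]{Kato} in a polydisk around $c=0$ which does not depend on
$\hbar$. There $L_c$ has exactly $m$ eigenvalues in $|\lambda|<\kappa$, and their
elementary symmetric functions define a bounded holomorphic map $E_\hbar(c)$ into $\C^m$.

For real $c$, and hence for all $c$ by Vitali's theorem, $E_\hbar(c)$ tends to the tuple
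of elementary symmetric functions of $c$. This limit map has an isolated zero at $c=0$. So
$E_\hbar$ has a zero when $\hbar$ is small. At this zero, $0$ is an eigenvalue of $L_c$ of
multiplicity $m$. The substitution $x=\hbar^{1/(m+1)}z$ turns $L_c$ into a multiple of an
operator of the required form. \hfill$\Box$

\section*{Appendix A. Summable functions}

We use standard properties of Gevrey expansions \cite{LR}, which hold with the same proofs
for Banach-valued functions. Condition (\ref{gev}) is preserved by holomorphic maps, and by
$G\mapsto(G-G(0))/\hbar$. A function has zero Gevrey expansion if and only if it is
$O(e^{-c/|\hbar|})$ for some $c>0$. Near any direction, a truncated Laplace integral gives a
function with a prescribed Gevrey expansion.

Let $\mathcal{A}$ be the sheaf, on the circle of directions at $\tau=0$, of holomorphic
functions having an asymptotic power series. Let $\mathcal{A}^k$ be the subsheaf of
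functions which are $O(\exp(-c|\tau|^{-k}))$ for some $c>0$, and put
$\mathcal{A}^\infty=0$. We need two results, see \cite{MR,LR}.
\vspace{.1in}

(i) (Ramis--Sibuya.) A section of $\mathcal{A}/\mathcal{A}^k$ over the whole circle, whose
asymptotic series is zero, is zero.
\vspace{.1in}

(ii) (Relative Watson lemma.) If $1\leq k<k'\leq\infty$, then
$\mathcal{A}^k/\mathcal{A}^{k'}$ has no non-zero sections over a closed arc of length
greater than $\pi/k$.
\vspace{.1in}

The following statement is a case of the uniqueness of multisums \cite{MR}.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em Let $|\theta|<\pi/2$, let $f$ be as in $(\ref{f})$, let $c_i>0$, and
let $k_i$ be positive integers. If $f(c_1\tau^{k_1},\ldots,c_r\tau^{k_r})$ has zero
asymptotic series as $\tau\to0+$, then it vanishes for small $\tau>0$.}
\vspace{.1in}

{\em Proof.} Applying a linear functional, we may assume that $\Phi$ is scalar. Let
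$I=[\theta-\pi/2-\delta,\theta+\pi/2+\delta]$ with small $\delta>0$. Since $0\in I$, the
arcs $I/k$ are nested, and all contain the positive direction. The function
$G_i(c_i\tau^{k_i})$ is defined over $I/k_i$. Near any other direction we replace $G_i$ by
a function with the same Gevrey expansion. Two choices differ by
$O(\exp(-c|\tau|^{-k_i}))$, and $\Phi$ preserves this estimate, being locally Lipschitz.

Let $\kappa_1<\ldots<\kappa_s$ be the distinct values of $k_i$, and put
$\kappa_{s+1}=\infty$. We obtain a section $f_0$ of $\mathcal{A}/\mathcal{A}^{\kappa_1}$
over the circle. Over $I/\kappa_j$, the functions with $k_i\leq\kappa_j$ need no
replacement, so we obtain there a section $f_j$ of
$\mathcal{A}/\mathcal{A}^{\kappa_{j+1}}$. It agrees with $f_{j-1}$ modulo
$\mathcal{A}^{\kappa_j}$.

By (i), $f_0=0$. By (ii), $f_{j-1}=0$ implies $f_j=0$. The last section $f_s$ is the given
function. \hfill$\Box$

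\end{document}
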